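\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjecture}{The Chowla Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

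\begin{document}

\title{The Chowla conjecture and characters of large conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaskari and Sachpazis bounded the $k$-point correlations of the Liouville function for $x\geq q^{1/2+\eps}$, assuming a Landau--Siegel zero of a character $\chi$ modulo $q$. They used the zero to replace all $k$ factors by a function that equals $\chi$ at large primes. Such zeroes have since been ruled out, so we strengthen their theorem in an unconditional form. We show that only one factor needs to be tied to $\chi$. The others may be arbitrary multiplicative functions bounded by $1$, and the shifts may be large. With two arbitrary factors and $q$ prime we save $(\log q)^{1-\eps}$, which is optimal up to $\eps$. When all factors are close to $\chi$, we prove an estimate that implies their theorem with $\exp(-cV\log\eta)$ in place of $\exp(-c\sqrt{V\log\eta})$.
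\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda(n)=(-1)^{\Omega(n)}$ be the Liouville function. The following conjecture \cite{chowla} says that its values at neighbouring integers behave like independent random signs.

\begin{conjecture}
If $h_1,\ldots,h_k$ are fixed distinct non-negative integers, then
\[
\sum_{n\leq x}\lambda(n+h_1)\cdots\lambda(n+h_k)=o(x)\qquad(x\to\infty).
\]
\end{conjecture}

Matom\"aki, Radziwi\l\l\ and Tao \cite{mrt} proved this on average over the shifts. Its logarithmically weighted form is due to Tao \cite{tao} for $k=2$, with stronger bounds by Helfgott and Radziwi\l\l\ \cite{hr} and Pilatte \cite{pilatte}, and to Tao and Ter\"av\"ainen \cite{ttodd} for odd $k$. In 2026, OpenAI \cite{oai2} proved the unweighted case $k=2$ with a saving of a small power of $\log x$. Lichtman \cite{lichtman} raised the saving to $(\log x)^{1-\eps}$, and Hughes \cite{hughes} saved $(\log x)^{1/2-\eps}$ when one of the two factors is an arbitrary multiplicative function bounded by $1$. These three papers treat two factors only.

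Correlations of every order have been studied through exceptional characters. Let $\chi$ be a primitive quadratic character modulo $q$. A real zero $1-1/(\eta\log q)$ of $L(\cdot,\chi)$ with $\eta\geq10$ is called a \emph{Landau--Siegel zero of quality $\eta$}. After work of Germ\'an and K\'atai \cite{gk}, Chinis \cite{chinis}, and Tao and Ter\"av\"ainen \cite{tt}, Jaskari and Sachpazis \cite[Theorem 1.1]{js} showed that such a zero gives
\begin{equation}\label{JS}
\sum_{n\leq x}\lambda(n+h_1)\cdots\lambda(n+h_k)\ll\frac{xV}{\eta}+x\exp\big(-c\sqrt{V\log\eta}\big)
\end{equation}
for $x=q^V$ with $V\in[1/2+\eps,\eta]$.

OpenAI \cite{oais} has now proved that $\eta$ is bounded; see also Banks \cite{banks}, Kerr \cite{kerr} and Guo \cite{guo}. A strengthening of \eqref{JS} therefore has content only if it dispenses with the zero. In \cite{js}, the role of the zero is to replace every factor $\lambda$ by the completely multiplicative function $\lambda_z$ that equals $\lambda$ at the primes $p\leq z$ and $\chi$ at the primes $p>z$. The rest of their proof is unconditional, and in essence it shows that
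\begin{equation}\label{core}
\sum_{n\leq x}\lambda_z(n+h_1)\cdots\lambda_z(n+h_k)\ll x(q^{-c}+e^{-cu})
\end{equation}
when
\begin{equation}\label{range}
x\geq q^{1/2+\eps},\qquad 2\leq z\leq q^2,\qquad u=\frac{\log x}{\log z}.
\end{equation}

Our main result is that there is still cancellation if just \emph{one} of the $k$ factors is replaced. Let $\cF$ be the set of complex multiplicative functions bounded by $1$. Let $\cG$ be the set of completely multiplicative functions with values in $\{-1,0,1\}$, and let $\cG(z)$ consist of those $g\in\cG$ with $g(p)=\chi(p)$ for all $p>z$. Thus $\lambda\in\cF$, while $\chi$ and $\lambda_z$ belong to $\cG(z)$.

\begin{thm}\label{main}
Fix $k\geq2$ and $\eps\in(0,1/2)$. Let $\chi$ be a primitive quadratic character modulo $q\geq3$, assume \eqref{range}, and let $L$ satisfy
\begin{equation}\label{L}
2\leq L\leq u,\qquad
L\leq\begin{cases}\log q&\text{if $q$ is prime},\\(\log q)^{\eps/100}&\text{otherwise}.\end{cases}
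\end{equation}
Let $h_1,\ldots,h_k$ be distinct non-negative integers. The following bounds hold uniformly for $f_i\in\cF$ and $g,g_i\in\cG(z)$.
\begin{enumerate}
\item If $k\geq3$ and the shifts are fixed, then
\[
\sum_{n\leq x}f_1(n+h_1)f_2(n+h_2)g_3(n+h_3)\cdots g_k(n+h_k)\ll\frac{x}{L^{1-\eps}}.
\]
\item If the shifts are fixed, then
\[
\sum_{n\leq x}f_1(n+h_1)\cdots f_{k-1}(n+h_{k-1})g(n+h_k)\ll\frac{x}{(\log L)^{1-\eps}}.
\]
\item There is $c=c(k)>0$ such that the sum in \textup{(2)} is $\ll_{k,\eps}x(\log L)^{-c}$, uniformly for $h_1,\ldots,h_k\leq H$. Here $H=\min\{x,q^{1-\eps}\}$ if $q$ is prime, and $H=\exp((\log q)^{1-\eps})$ otherwise.
\end{enumerate}
\end{thm}

Taking $z=2$ and $L=\frac12\log q$ gives unconditional bounds that involve the Liouville function itself.

\begin{cor}\label{liouville}
Let $k$ and $\eps$ be as in Theorem \ref{main}, let $\chi$ be the Legendre symbol modulo a large prime $q$, and let $x\geq q^{1/2+\eps}$. For fixed distinct shifts,
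\begin{align}
\sum_{n\leq x}\lambda(n+h_1)\lambda(n+h_2)\chi(n+h_3)\cdots\chi(n+h_k)&\ll\frac{x}{(\log q)^{1-\eps}}\qquad(k\geq3),\notag\\
\sum_{n\leq x}\lambda(n+h_1)\cdots\lambda(n+h_{k-1})\chi(n+h_k)&\ll\frac{x}{(\log\log q)^{1-\eps}}.\label{onechi}
\end{align}
If also $x\leq q^{1-\eps}$, then the sum in \eqref{onechi} is $\ll_{k,\eps}x(\log\log q)^{-c}$ for all distinct shifts in $[0,x]$.
\end{cor}

The closest earlier estimate that we know of allows a single arbitrary factor. Gong, Jia and Korolev \cite{gjk} bounded $\sum_{n\leq x}f(n)\chi(n+a_1)\cdots\chi(n+a_t)$ by $O(x\log\log q/\log q)$ for $f\in\cF$, prime $q$ and $q^{1/2+\eps}\leq x\leq q$. Klurman, Mangerel and Ter\"av\"ainen \cite{kmt} treated correlations of any order in which every factor is close, at large primes, to a twisted character of small conductor.

The exponent in Theorem \ref{main}(1) cannot exceed $1$. To see this, let $q$ be prime, $q^{1/2+\eps}\leq x\leq q$, $f_2=1$ and $g_i=\chi$. For a prime $p\in((x+h_1)/2,x+h_1]$, the value $f_1(p)$ occurs in exactly one term, and its coefficient is $\pm1$ with $O(1)$ exceptions. We may make all these terms equal to $1$, or all equal to $-1$. One of the two resulting sums has modulus $\gg x/\log q$. (Compare \cite[Proposition 4]{hughes}.)

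Our second theorem concerns the situation of \cite{js}, where all the factors are close to $\chi$. It sharpens the passage from \eqref{core} to \eqref{JS}.

\begin{thm}\label{close}
Let $k,\eps,\chi$ be as in Theorem \ref{main}, assume \eqref{range}, and let $z\leq y\leq q^2$. Given $g_1,\ldots,g_k\in\cG$, let $\cX$ be the set of primes at which some $g_i$ differs from $\chi$, and put
\begin{equation}\label{B}
B=\sum_{p\in\cX,\ z<p\leq y}p^{-1+1/\log z},\qquad\Delta=\sum_{p\in\cX,\ y<p\leq2x}\frac1p.
\end{equation}
There is an absolute constant $C_0$ such that, for distinct integers $h_i\in[0,q^{\eps/(20k)}]$,
\[
\sum_{n\leq x}g_1(n+h_1)\cdots g_k(n+h_k)\ll_{k,\eps}x\Big(\Delta+q^{-\eps/20}+\exp\Big(C_0kB-\frac{\eps u}{112}\Big)\Big).
\]
\end{thm}

\begin{cor}\label{siegel}
Under the hypotheses of \eqref{JS}, there is $c=c(k,\eps)>0$ such that, for distinct integers $h_i\in[0,q^{\eps/(20k)}]$,
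\[
\sum_{n\leq x}\lambda(n+h_1)\cdots\lambda(n+h_k)\ll_{k,\eps}\frac{xV}{\eta}+x\exp(-cV\log\eta).
\]
\end{cor}

This saves a power of $\eta$ already at $V=1/2+\eps$, and the second term is redundant for $V\geq1/c$. Like \eqref{JS}, the corollary is made trivial by \cite{oais}. We prove it without using \cite{oais}, solely to show that Theorem \ref{close} contains and sharpens \eqref{JS}. The two theorems assume nothing about zeroes.

We do not prove the Chowla conjecture here, since one factor must remain tied to $\chi$. Nor could we save a power of $L$ with three or more arbitrary factors; Section \ref{ideas} describes the obstacle. Theorem \ref{close} and Corollary \ref{siegel} are proved in Section \ref{prep}, and Theorem \ref{main} in Section \ref{proof}.

\subsection*{Notation}
The letter $p$ denotes a prime, and $v_p$ is the $p$-adic valuation. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, and $\omega(n)$ for the number of distinct prime factors. For a finite set $\cP$ of primes, $\omega_\cP(n)$ counts the prime factors of $n$ in $\cP$, the set $\cN_j(\cP)$ consists of the products of $j$ distinct primes of $\cP$, and $\cL(\cP)=\sum_{p\in\cP}1/p$. Finally, $\E$ denotes expectation, and $o(1)$ refers to $L\to\infty$.

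\section{The Core Ideas}\label{ideas}

We first make \eqref{core} uniform in the number of factors. This shows that almost $L$ values of a function in $\cG(z)$, taken along non-proportional linear forms, behave like independent symmetric random variables. We then show that arbitrary multiplicative functions do not have enough freedom to imitate such signs.

The value of $f\in\cF$ at $m$ is determined, up to a factor involving only small primes, by the part of $m$ made of large primes. That part does not change when $m$ is multiplied by a product $d$ of small primes. So we view the term of index $n$ as an edge joining the vertices $d(n+h_1),\ldots,d(n+h_k)$, and we average over $d$. If $d$ has $J$ prime factors and $n+h_i$ has $R$ small prime factors, then about $J^R$ pairs $(d,n)$ produce the same vertex. There are then many more edges than vertices, and no choice of values at the first $k-1$ vertices can match random signs at the last one. To use this, we cut the hypergraph into pieces that are small enough for our independence estimate.

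In general we need the whole joint distribution of the signs in a piece. The pieces must then have fewer than $L$ vertices, so only primes below $L$ are available. This is why parts (2) and (3) save only a power of $\log L$.

With two arbitrary functions we have a graph, and it suffices to estimate a trace. This allows nearly $e^L$ vertices. After an application of the Cauchy--Schwarz inequality, we write our sum as an average of quadratic forms on one fixed graph, in which only the edge signs and vertex values vary. No equidistribution of the divisibility conditions is needed, and primes up to $\exp(L^{1-\eps})$ can be used.

Dilation by small primes comes from \cite{tao,hr,pilatte}, and the use of additional ``padding'' factors from \cite{oai2}. The graph in part (1) is a version of the determinant graph of \cite{oaipd}, which was developed further by L\"u, Wang and Wu and by Lichtman; see the account in \cite[Section 2]{lichtman}. Those works analyse the walks in the graph in detail. Here the cancellation comes from the signs, and simple counting is enough.

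\section{Auxiliary Results}

We quote two results. The first is Weil's bound \cite[Chapter II, Theorems 2C$'$ and 2G]{schmidt}.

\begin{lem}\label{weil}
Let $p$ be an odd prime, and let $Q\in\Z[t]$ have degree at most $N$ and not be a constant multiple of a square modulo $p$. Then, for every $j\in\Z$,
\[
\bigg|\sum_{t\bmod p}\Big(\frac{Q(t)}p\Big)e^{2\pi ijt/p}\bigg|\leq N\sqrt p.
\]
\end{lem}

The second is \cite[Lemma 3.1]{js}, which rests on \cite{mm} and \cite{tt}. It is needed only for Corollary \ref{siegel}.

\begin{lem}\label{exc}
Suppose that $L(\cdot,\chi)$ has a Landau--Siegel zero of quality $\eta$. If $X>w=q^v$, then
\[
\sum_{w<p\leq X}\frac{1+\chi(p)}p\ll
\begin{cases}(v^{-2}\eta^{-v/2}+w^{-1})(\log X/\log w)^3&\text{if }0<v<2,\\ \log X/(\eta\log q)&\text{if }v\geq2.\end{cases}
\]
\end{lem}

The next lemma supplies the multipliers $d$.

\begin{lem}\label{pad}
Let $J\geq2$ be an integer, and let $\cP$ be a set of primes in $(J^3,P]$ with $\cL=\cL(\cP)\geq1/2$. There is a power of two $D\leq P^J$ such that $\cD=\cN_J(\cP)\cap(D,2D]$ is non-empty and, for all $R\in\N$,
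\[
\sum_{m\in\cN_{J+R}(\cP)}\frac1m\ll\frac{|\cD|}D\Big(\frac{\cL}J\Big)^RJ\log P.
\]
\end{lem}

\begin{proof}
In the expansion of $\cL^J$, the terms with a repeated prime contribute at most $\binom J2J^{-3}\cL^{J-1}\leq\cL^J/2$. So the reciprocals of the elements of $\cN_J(\cP)$ sum to at least $\cL^J/(2J!)$. Hence some dyadic range has $|\cD|/D\gg\cL^J/(J!\,J\log P)$. The sum in the statement is at most $\cL^{J+R}/(J+R)!\leq(\cL/J)^R\cL^J/J!$.
\end{proof}

We finish with two combinatorial lemmas. The first is proved by sampling, in the manner of Maurey's empirical method.

\begin{lem}\label{hyper}
Let $k,C\geq2$, let $\cV$ be the disjoint union of finite sets $\cV_1,\ldots,\cV_k$, and let $\cE\subseteq\cV_1\times\cdots\times\cV_k$ be a set of edges with complex weights $|c_e|\leq1$. Assume that distinct edges share at most one vertex, and that each vertex lies on at most $C$ edges. For $\sigma:\cV_k\to[-1,1]$, put
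\[
\Phi(\sigma)=\sup_{\phi}\bigg|\sum_{e=(v_1,\ldots,v_k)\in\cE}c_e\,\phi(v_1)\cdots\phi(v_{k-1})\sigma(v_k)\bigg|,
\]
where $\phi$ runs over complex functions bounded by $1$. If the $\sigma(v)$ are independent symmetric random variables, then $\E\,\Phi(\sigma)\ll_k|\cV|C^{1-1/(3k)}$.
\end{lem}

\begin{proof}
Taking real and imaginary parts, and using linearity in each $\phi(v)$, we may assume that the weights are real and that $\phi=\pm1$. Put $n=|\cV|$ and $\rho=C^{-1/k}$. As $|\cE|\leq n^2$, we may assume that $\rho n\geq1$. For $v\in\cV_k$, let $G_v(\phi)\in[-C,C]$ be the coefficient of $\sigma(v)$ in the sum.

Form $\phi'$ by keeping each value of $\phi$ independently with probability $\rho$, and replacing it by $0$ otherwise. The edges through $v$ have no other common vertices. So $\rho^{1-k}G_v(\phi')$ has mean $G_v(\phi)$ and variance at most $C\rho^{1-k}=C^{2-1/k}$. Let $G_v^*(\phi')$ be the point of $[-C,C]$ nearest to $\rho^{1-k}G_v(\phi')$. By Markov's inequality, some outcome $\phi'$ has at most $3\rho n$ non-zero values and satisfies
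\[
\sum_{v\in\cV_k}|G_v(\phi)-G_v^*(\phi')|\leq3nC^{1-1/(2k)}.
\]
The number of $\{-1,0,1\}$-valued functions with at most $3\rho n$ non-zero values is at most $\rho^{-3\rho n}(1+2\rho)^n=\exp(O(\rho n\log C))$. Hoeffding's inequality and a union bound over these functions give
\[
\E\max_{\phi'}\bigg|\sum_{v\in\cV_k}\sigma(v)G_v^*(\phi')\bigg|\ll C\sqrt n\sqrt{\rho n\log C}=nC^{1-1/(2k)}\sqrt{\log C}.
\]
The lemma follows from the last two displays.
\end{proof}

In the second lemma we deal with irregular degrees by a reweighting due to Hsieh, Kothari and Mohanty \cite{hkm}.

\begin{lem}\label{spec}
Let $(\cV,\cE)$ be a finite multigraph without loops, let $\kappa,\ell\in\N$, and let $\theta>0$. Suppose that each edge carries $\kappa$ distinct labels, and that no label is carried by more than $\kappa$ of the edges through any one vertex. Let $\sigma_e\in[-1,1]$ be random variables such that $|\E\,\sigma_{e_1}\cdots\sigma_{e_{2\ell}}|\leq\theta^{2\ell}$ whenever some label is carried by $e_j$ for exactly one index $j$. Then, for every $C\geq1$,
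\[
\E\sup_{\beta:\cV\to[-1,1]}\bigg|\sum_{e=vv'\in\cE}\sigma_e\beta(v)\beta(v')\bigg|\leq(|\cE|+C|\cV|)\,|\cV|^{1/(2\ell)}\big(\theta+3\kappa\sqrt{\ell/C}\big).
\]
\end{lem}

\begin{proof}
Let $A$ be the adjacency matrix with weights $\sigma_e$, let $\Gamma$ be the diagonal matrix with entries $\deg v+C$, and put $A'=\Gamma^{-1/2}A\Gamma^{-1/2}$. The supremum is at most $\frac12\|A'\|\operatorname{tr}\Gamma\leq(|\cE|+C|\cV|)\|A'\|$. Also $\|A'\|^{2\ell}\leq\operatorname{tr}((\Gamma^{-1}A)^{2\ell})$. This trace is a weighted sum of $\sigma_{e_1}\cdots\sigma_{e_{2\ell}}$ over closed walks, where a step from $v$ has weight $1/(\deg v+C)$. The steps from any vertex have total weight at most $1$. So the walks on which some label occurs exactly once contribute at most $|\cV|\theta^{2\ell}$ to the expected trace.

Any other walk carries at most $\kappa\ell$ different labels. Hence at least $\ell$ of its steps repeat a label from an earlier step. There are at most $4^\ell$ choices for the positions of $\ell$ such steps. Given the preceding steps, each of them can be taken in at most $2\ell\kappa^2$ ways, each of weight at most $1/C$. Therefore
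\[
\E\|A'\|^{2\ell}\leq|\cV|\big(\theta^{2\ell}+(8\ell\kappa^2/C)^\ell\big),
\]
and H\"older's inequality completes the proof.
\end{proof}

\section{Preparations for the Proof of Theorem \ref{main}}\label{prep}

In this section, $I$ is a set of at most $T$ consecutive integers, and $Q_i(t)=a_it+b_i$, for $1\leq i\leq N$, are linear polynomials in $\Z[t]$ that are positive on $I$. We put $Q=Q_1\cdots Q_N$. Let $q^*$ be the product of the odd primes $p\mid q$ such that $Q$ is a constant multiple (possibly zero) of a square modulo $p$. Then
\begin{equation}\label{qstar}
q^*\ \Big|\ a_1\prod_{i=2}^N(a_1b_i-a_ib_1),
\end{equation}
because $Q$ has a simple root modulo every prime that does not divide the right-hand side. We also note that \eqref{range} implies
\begin{equation}\label{room}
q^{1/2+\eps/2}\leq x^{1-\eps/2}.
\end{equation}

\subsection{Correlations of high order}
We combine Weil's bound with a sieve that treats the primes in blocks, as the Brun--Hooley sieve does \cite{fh}.

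\begin{prop}\label{high}
There is an absolute constant $C_0\geq1$ with the following property. Let $q\geq C_0$, $0<\delta\leq1/2$, $2\leq z\leq y\leq q^2$ and $g_1,\ldots,g_N\in\cG(y)$. Define $\cX$ and $B$ for these functions as in Theorem \ref{close}. Suppose that
\[
K\geq C_0N(1+B),\qquad z^K\geq y,\qquad T\geq q^{1/2+\delta}z^{28K}.
\]
Then, with an absolute implied constant,
\[
\sum_{t\in I}\prod_{i=1}^Ng_i(Q_i(t))\ll T\Big(e^{-K/2}+(5N)^{2\omega(q)}(\log q)^{10N}\sqrt{q^*}\,q^{-\delta/4}\Big).
\]
\end{prop}

\begin{proof}
Dividing $Q_i$ by $(a_i,b_i)$ does not increase $q^*$, so we may assume that $(a_i,b_i)=1$. Each $Q_i$ then has at most one root modulo any prime power.

\emph{Local factors.} Write $\chi=\prod_p\chi_p$. Here $\chi_p=1$ for $p\nmid q$, $\chi_p$ is the Legendre symbol for odd $p\mid q$, and $\chi_2$ has conductor $4$ or $8$ if $q$ is even. Put $\tilde\chi_p(n)=\chi_p(np^{-v_p(n)})$ and $\tilde\chi=\prod_p\tilde\chi_p$. These functions are completely multiplicative with values $\pm1$. Hence, with $0^0=1$,
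\[
\prod_ig_i(Q_i(t))=\prod_p\phi_p(t),\qquad\phi_p(t)=\tilde\chi_p(Q(t))\prod_i\big(g_i(p)\tilde\chi(p)\big)^{v_p(Q_i(t))}.
\]
If $p\in\cX$ and $p\mid Q(t)$, set $\psi_p(t)=1$ and $w_p(t)=\phi_p(t)$. In all other cases $\phi_p(t)=\chi_p(Q(t))$, and we set $\psi_p(t)=\chi_p(Q(t))$ and $w_p(t)=1$. Our summand is then $\psi(t)\prod_{p\in\cX}w_p(t)$, where $\psi=\prod_{p\mid q}\psi_p$ has period $q$.

For $p\mid q$ with $p\nmid2q^*$, Lemma \ref{weil} bounds the complete sum of $\psi_p$ against any additive character by $N\sqrt p+N\leq2N\sqrt p$. By the Chinese Remainder Theorem, the complete sums modulo $q$ of $s\mapsto\psi(b+ds)$ against additive characters are $\ll(2N)^{\omega(q)}\sqrt{qq^*(d,q)}$. Completing the sum loses a factor $O(T/(dq)+\log q)$. Put $Y=q^{\delta/2}$ and $\theta=(2N)^{\omega(q)}\sqrt{q^*}\,Y^{-1}\log q$. We obtain
\begin{equation}\label{ap}
\sum_{\substack{t\in I\\t\equiv b\ (\mathrm{mod}\ d)}}\psi(t)\ll\theta\sqrt{(d,q)}\,\frac Td\qquad(d\leq z^{28K}Y).
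\end{equation}

\emph{Truncation.} Let $z_0=z$ and $\cX_0=\cX\cap(z,y]$. For $r\geq1$, let $z_r=z^{2^{1-r}}$ and $\cX_r=\cX\cap(\sqrt{z_r},z_r]$. Put $D_r=z_r^{K(r+1)}$, so that $\prod_{r\geq0}D_r=z^{7K}$ and no prime of $\cX_r$ exceeds $D_r$. For squarefree $d$, let $\xi_d=\prod_{p\mid d}(w_p-1)$. Then $|\xi_d(t)|\leq2^{\omega(d)}\one_{d\mid Q(t)}$. With $d$ running over squarefree products of primes of $\cX_r$, define
\[
A_r(t)=\sum_{d\leq D_r}\xi_d(t),\qquad E_r(t)=\sum_{D_r<d\leq D_r^2}2^{\omega(d)}\one_{d\mid Q(t)}.
\]
Expand $\prod_{p\in\cX_r}(1+\xi_p)$. In each term, read the primes in decreasing order until their product first exceeds $D_r$. This gives
\[
\prod_{p\in\cX_r}w_p=A_r+\sum_{d>D_r\geq d/P^-(d)}\xi_d\prod_{p\in\cX_r,\ p<P^-(d)}w_p.
\]
Since $|w_p|\leq1$, the last sum has modulus at most $E_r$, and so
\[
\bigg|\prod_{p\in\cX}w_p-\prod_rA_r\bigg|\leq\prod_r(1+E_r)-1.
\]
The moduli that arise on the right are at most $z^{14K}\leq T$. Hence the sum of the right-hand side over $I$ is at most $2T(\prod_r(1+e_r)-1)$, where, by Rankin's trick,
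\[
e_r=\sum_{d>D_r}\frac{(2N)^{\omega(d)}}d\leq e^{-K(r+1)}\exp\bigg(2N\sum_{p\in\cX_r}p^{-1+1/\log z_r}\bigg).
\]
The sum over $p$ is $B$ for $r=0$ and $O(1)$ for $r\geq1$. If $C_0$ is large, then $e_r\leq e^{-K(r+1)/2}$. So replacing $\prod_pw_p$ by $\prod_rA_r$ costs $O(Te^{-K/2})$.

\emph{The truncated sum.} The product $\prod_rA_r$ is a sum of $\xi_d$ over distinct squarefree $d\leq z^{7K}$ with no prime factor above $y$. Fix such a $d$. For $t\in I$ with $d\mid Q(t)$, put
\[
\nu_p(t)=\max_iv_p(Q_i(t)),\qquad m(t)=\prod_{p\mid d}p^{\nu_p(t)-1}.
\]
Let $m$ be composed of primes dividing $d$. The $t$ with $m\mid m(t)$ lie in at most $N^{\omega(d)}$ classes modulo $dm$. Moreover, $\nu_p(t)$ and $w_p(t)$ are unchanged when $t$ moves within $I$ by a multiple of $p^{\nu_p(t)+3}$. So the $t\in I$ with $m(t)=m$ form at most $N^{\omega(d)}d^3$ classes modulo $d^4m$, and $\xi_d$ is constant on each.

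For $m\leq Y$, we apply \eqref{ap} to each class, noting that $(d^4m,q)\leq4(d,q)$. If $m(t)>Y$, then $m(t)$ has a divisor $m\in(Y,Yy]$. As $dm\leq T$, at most $2TN^{\omega(d)}/(dm)$ values of $t$ belong to this divisor. Since $\sum_mm^{-1/2}\leq4^{\omega(d)}$, we conclude that
\[
\sum_{t\in I}\psi(t)\xi_d(t)\ll T(\theta+Y^{-1/2})\frac{(8N)^{\omega(d)}\sqrt{(d,q)}}d.
\]
The proposition follows on summing over $d$, because for large $q$
\[
\prod_{p\leq q^2}\Big(1+\frac{8N\sqrt{(p,q)}}p\Big)\leq(9N)^{\omega(q)}(\log q)^{9N}.\qedhere
\]
\end{proof}

Section \ref{proof} uses the proposition in the following form.

\begin{lem}\label{indep}
Assume \eqref{range} and \eqref{L}, with $L$ sufficiently large in terms of $\eps$. Let $g_1,\ldots,g_N\in\cG(z)$. If $N\leq L/(\log L)^2$, $T\geq x^{1-\eps/4}$ and $q^*\leq q^{\eps/20}$, then
\[
\bigg|\sum_{t\in I}\prod_{i=1}^Ng_i(Q_i(t))\bigg|\leq Te^{-\eps L/300}.
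\]
\end{lem}

\begin{proof}
Apply Proposition \ref{high} with $y=z$, $\delta=\eps/2$ and $K=\eps u/112$. Here $B=0$, and the condition on $T$ follows from \eqref{room}. We have $N\leq\log q/(\log\log q)^2$ and $\omega(q)\leq(1+o(1))\log q/\log\log q$. Together with \eqref{L}, this shows that each of $(5N)^{2\omega(q)}$, $(\log q)^{10N}$ and $\sqrt{q^*}$ is at most $q^{\eps/40}$. The sum is therefore $\ll T(e^{-\eps u/224}+q^{-\eps/20})$, and $L\leq\min\{u,\log q\}$.
\end{proof}

\subsection{Deducing Theorem \ref{close}}
Put $K=\eps u/56$. The bound is trivial unless $q\geq C_0$ and $K\geq C_0k(1+B)$, so we assume both. Let $y'=\min\{y,z^K\}$, and redefine $g_i(p)$ to be $\chi(p)$ for $p>y'$. This changes the sum by
\[
\ll_kx\sum_{p\in\cX,\ y'<p\leq2x}\frac1p\leq x(\Delta+Be^{-K})\ll x(\Delta+e^{-K/2}).
\]
Now apply Proposition \ref{high} with $y'$ in place of $y$, and with $Q_i(t)=t+h_i$, $T=x$ and $\delta=\eps/2$. This is allowed by \eqref{room}. By \eqref{qstar} we have $q^*\leq q^{\eps/20}$. The new sum is thus $\ll_{k,\eps}x(e^{-K/2}+q^{-\eps/20})$, which proves the theorem.\qed

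\subsection{Deducing Corollary \ref{siegel}}
Let $A\geq12$ be large in terms of $k$ and $\eps$. We may assume that $\eta$ is large in terms of $A$. Siegel's theorem gives $\eta\ll_\eps q^{\eps/20}$, and in particular $\eta\leq q$. Apply Theorem \ref{close} with $g_i=\lambda$, $y=q^2$ and $z=q^{A/\log\eta}$, so that $u=V(\log\eta)/A$. By Lemma \ref{exc}, $\Delta+q^{-\eps/20}\ll V/\eta$.

To estimate $B$, consider $w=z^{2^i}<q^2$ with $i\geq0$. Then $w=q^v$ with $v=2^iA/\log\eta$, and Lemma \ref{exc} and Mertens' theorem give
\[
\sum_{p\in\cX,\ w<p\leq w^2}\frac1p\ll\min\{1,v^{-2}\eta^{-v/2}+w^{-1}\}\leq\Big(\frac1v+1\Big)\eta^{-v/4}\ll u\exp(-2^iA/4).
\]
Hence $B\ll u\sum_{i\geq0}\exp(2^i(2-A/4))\ll ue^{-A/4}$, with constants independent of $A$. For large $A$, the exponential term in Theorem \ref{close} is therefore at most $e^{-\eps u/224}=\exp(-cV\log\eta)$, where $c=\eps/(224A)$.\qed

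\section{Proof of Theorem \ref{main}}\label{proof}

We may assume that $L$ is large in terms of the fixed parameters. Note that $L\leq\log q\leq2\log x$, and put $\gamma=\eps/10$. The first three subsections prove part (1), and the last two prove parts (2) and (3).

\subsection{Extracting small prime factors}
Write $h_i^*=h_i-h_1$ and $h=h_2^*$. Let $G(n)=\prod_{i\geq3}g_i(n+h_i^*)$ for $h_1<n\leq x+h_1$, and let $G(n)=0$ otherwise. The sum in part (1) is $\sum_nf_1(n)f_2(n+h)G(n)$. Set
\[
P_0=\exp(L^\gamma),\quad P_1=\exp(L^{1-3\gamma}),\quad J=\lfloor L^\gamma\rfloor,\quad R=\lceil22/\gamma\rceil,\quad Z=\exp(2L^{1-2\gamma}).
\]
Thus $2P_1^{J+3}\leq Z=x^{o(1)}$. Let $Y$ run over the $O(\log L)$ numbers $P_1^{2^{-j}}\geq P_0^{4R}$ with $j\geq1$. Given $Y$, let $\cP$ and $\cQ$ be the sets of primes in $(P_0,Y^{1/(2R)}]$ and $(Y,Y^2]$, respectively. Then $1/2\leq\cL(\cP)\leq\log L$. Say that $n$ has \emph{type $Y$} if $n+h$ has a prime factor in $\cQ$ and none in $(Y^2,P_1]$.

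Each $n$ has at most one type. If it has none, then $n+h$ has no prime factor in $(P_0^{8R},P_1]$. By the upper bound sieve, there are $O(xL^{-1+4\gamma})$ such $n$ in our range.

We also discard the $n$ of type $Y$ with $\omega_\cP(n)<R$. These satisfy $\gamma^{\omega_\cP(n)}\gg1$. Now $\gamma^{\omega_\cP(n)}$ is the probability that $n$ has no prime factor in a random subset of $\cP$ containing each prime independently with probability $1-\gamma$. Sieving for each subset and averaging, we find that the number of these $n$ is
\[
\ll x\prod_{p\in\cP}\Big(1-\frac{1-\gamma}p\Big)\prod_{Y^2<p\leq P_1}\Big(1-\frac1p\Big)\ll x\Big(\frac{\log P_0}{\log P_1}\Big)^{1-\gamma}\leq xL^{-1+5\gamma}.
\]
In total we have discarded $O(xL^{-1+\eps})$ terms.

To the other $n$ of type $Y$ we apply identities of Ramar\'e's kind. Define
\[
\alpha(r)=f_1(r)\binom{\omega_\cP(r)+R}R^{-1},\qquad\beta(s)=\frac{f_2(s)}{1+\omega_\cQ(s)}\prod_{Y^2<p\leq P_1}\one_{p\nmid s},
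\]
with $\beta(s)=0$ for $s\leq0$. Then
\[
\sum_{\substack{ar=n\\a\in\cN_R(\cP)}}f_1(a)\alpha(r)=f_1(n)\one_{\omega_\cP(n)\geq R},\qquad
\sum_{\substack{ms=n+h\\m\in\cQ}}f_2(m)\beta(s)=f_2(n+h)\one_{n\text{ has type }Y},
\]
unless $n$ or $n+h$ is divisible by the square of a prime above $P_0$. The left-hand sides are always bounded by $1$, so the exceptions cost $O(x/P_0)$ for each $Y$.

Restrict $a$ and $m$ to non-empty dyadic ranges $(A,2A]$ and $(M,2M]$. There are $O(L^2)$ triples $(Y,A,M)$. After taking real and imaginary parts, it suffices to prove that
\begin{equation}\label{goal}
\Sigma:=\sum_{r\leq2x/A}\bigg|\sum_{\substack{a,m\\m\mid ar+h}}\xi(a)\zeta(m)\beta\Big(\frac{ar+h}m\Big)G(ar)\bigg|\ll\frac x{L^4}
\end{equation}
for all real functions $\xi,\zeta,\beta$ bounded by $1$. Here and below, $a,b\in\cN_R(\cP)\cap(A,2A]$ and $m,m'\in\cQ\cap(M,2M]$. In particular, $P_0<a,b\leq\sqrt Y$ and $m,m'>Y$.

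\subsection{Passing to a fixed graph}
The Cauchy--Schwarz inequality gives $\Sigma^2\leq2x\Sigma_1/A$, where
\[
\Sigma_1=\sum_{\substack{a,b,m,m',r\\m\mid ar+h,\ m'\mid br+h}}\xi(a)\xi(b)\zeta(m)\zeta(m')\beta\Big(\frac{ar+h}m\Big)\beta\Big(\frac{br+h}{m'}\Big)G(ar)G(br).
\]
Let $D$ and $\cD$ be given by Lemma \ref{pad}, with $P=P_1$. For each $d\in\cD$, we may impose the conditions
\begin{equation}\label{generic}
m\neq m',\qquad(a,b)=1,\qquad(d,abr)=1
\end{equation}
on $\Sigma_1$ at a cost of $O(xAJ/P_0)$. Indeed, $m=m'$ forces $m\mid(a-b)h$, and hence $a=b$; this accounts for $O(x)$ terms. If $m\neq m'$, then each $(a,b,m,m')$ admits $O(x/(AM^2))$ values of $r$, and $O(xJ/(AM^2P_0))$ of them have $(d,r)>1$. Finally, only $O(A^2J/P_0)$ pairs $a,b$ have $(a,b)>1$ or $(d,ab)>1$. Averaging over $d$, we get
\begin{equation}\label{S12}
\Sigma_1=\Sigma_2/|\cD|+O(xAJ/P_0),
\end{equation}
where $\Sigma_2$ is the sum of the same terms over all $(d,a,b,m,m',r)$ satisfying \eqref{generic}.

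Write $r=r_0+dmm't$, where $0\leq r_0<dmm'$ and $0\leq t<T:=\lceil2x/(ADM^2)\rceil$. The divisibility conditions and \eqref{generic} do not depend on $t$. Regard each tuple $e=(d,a,b,m,m',r_0)$ that satisfies them as an edge joining the distinct vertices
\[
v=\Big(dam',\frac{ar_0+h}m\Big),\qquad v'=\Big(dbm,\frac{br_0+h}{m'}\Big).
\]
We identify $e$ with its reverse $(d,b,a,m',m,r_0)$, and we call the resulting graph $(\cV,\cE)$. Put
\[
\beta_t(w,s)=\beta(s+wt),\qquad\sigma_e(t)=\xi(a)\xi(b)\zeta(m)\zeta(m')G(ar)G(br).
\]
Then
\begin{equation}\label{forms}
\Sigma_2=2\sum_{0\leq t<T}\ \sum_{e=vv'\in\cE}\sigma_e(t)\beta_t(v)\beta_t(v').
\end{equation}

Each $(d,a,b,m,m')$ admits at most $d$ values of $r_0$. Each vertex $(w,s)$ has $|s|\leq2w$, and $w=w'm'\leq Z$ with $w'\in\cN_{J+R}(\cP)$ and $w'\leq4DA$. Lemma \ref{pad} and the choice of $R$ therefore give
\begin{equation}\label{sizes}
|\cE|\ll|\cD|DA^2M^2,\qquad|\cV|\ll D^2A^2M^2\sum_{w'\in\cN_{J+R}(\cP)}\frac1{w'}\ll\frac{|\cD|DA^2M^2}{L^{20}}.
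\end{equation}
Also $|\cV|\leq5Z^2$.

\subsection{The completion of part (1)}
Give the edge $e$ the $\kappa=2(k-2)$ labels
\begin{equation}\label{labels}
\frac{r_0+h_i^*/a}{dmm'},\qquad\frac{r_0+h_i^*/b}{dmm'}\qquad(3\leq i\leq k).
\end{equation}
Up to sign, these are the roots of $ar+h_i^*$ and $br+h_i^*$ as polynomials in $t$. They are distinct, since $(a,b)=1$ and $0<|h_i^*|<a$.

We claim that an edge is determined by its vertex $v=(w,s)$ together with the value of any one specified expression in \eqref{labels}. The vertex already determines $m'=P^+(w)$ and $da=w/m'$. Subtracting $s/w=(r_0+h/a)/(dmm')$ from the two expressions and multiplying by $w$, we obtain
\[
\frac{h_i^*-h}m\qquad\text{and}\qquad\frac{ah_i^*-bh}{bm}.
\]
The first number determines $m$, and so $ar_0=ms-h$. As $(d,r_0)=1$, we recover $a=(da,ar_0)$, and then $d$ and $r_0$. The congruence $br_0\equiv-h\pmod{m'}$ now determines $b<m'$. The second number is a fraction in lowest terms, because $(b,ah_i^*)=1$ and $0<|ah_i^*-bh|<m$. It determines $m=P^+(bm)$, then $b$ and $a$, and then $d$ and $r_0$. This proves the claim. Consequently, no label is carried by more than $\kappa$ edges through one vertex.

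Let $\ell=\lceil L^{1-\gamma}\rceil$, and choose $t$ uniformly from $\{0,\ldots,T-1\}$. Note that $T\geq x/Z\geq x^{1-\eps/4}$. A product $\sigma_{e_1}(t)\cdots\sigma_{e_{2\ell}}(t)$ vanishes outside an interval. On that interval it is a constant in $[-1,1]$ times a product of $N=2\kappa\ell$ values of functions in $\cG(z)$ at positive linear forms. If some label occurs exactly once, then one of these forms is proportional to none of the others. By \eqref{qstar}, $q^*$ then divides a product of $N$ non-zero integers of size at most $4Z^2$. If $q$ is prime, then $4Z^2<q$, so $q^*=1$. Otherwise $q^*\leq\exp(L^2)\leq q^{\eps/20}$.

Lemma \ref{indep} now shows that Lemma \ref{spec} applies with $\theta=\exp(-\eps L/(600\ell))\ll L^{-9}$. We take $C=L^{20}$ and note that $|\cV|^{1/(2\ell)}\ll1$. From \eqref{forms} and \eqref{sizes},
\[
\Sigma_2\ll T|\cD|DA^2M^2L^{-9}\ll|\cD|xAL^{-9}.
\]
By \eqref{S12}, it follows that $\Sigma^2\ll x^2L^{-9}$. This proves \eqref{goal} and part (1).

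\subsection{Many arbitrary factors}
Write $f_k=g$ and $F(n)=\prod_{i=1}^kf_i(n+h_i)$, where the distinct shifts are at most $H\leq x$. Replacing $L$ by $\sqrt L$, we may assume that $L^2\leq2\log x$. We choose new parameters
\[
\tau=\frac1{9k},\quad R_0=\Big\lceil\frac1{\gamma\tau^2}\Big\rceil,\quad J=\lfloor(\log L)^\gamma\rfloor,\quad P=\exp((\log L)^{1-2\gamma}).
\]
Let $\cP$ now be the set of primes in $((\log L)^3,P]$, and let $\Pi$ be their product. Then
\[
\cL:=\cL(\cP)=(1-2\gamma+o(1))\log\log L,\qquad P^J=L^{o(1)},\qquad\Pi\leq\exp(L^{o(1)}).
\]
Since $P\leq\min\{q^2,x^{1/L}\}$, we can enlarge $z$ so that $z\geq P$ while keeping \eqref{range} and \eqref{L}. Call $n$ \emph{regular} if no $n+h_i$ is divisible by the square of a prime in $\cP$.

\begin{prop}\label{window}
Let $\cP'\subseteq\cP$ satisfy $\cL(\cP')\geq1/2$, and let $R$ be an integer with $R_0\leq R\leq\cL$. Let $W:\Z\to[0,1]$ have period $\Pi^2$ and be supported on regular $n$ such that
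\begin{equation}\label{balanced}
R\leq\omega_{\cP'}(n+h_i)\leq(1+3\tau)R\qquad(1\leq i\leq k).
\end{equation}
Then $\sum_{n\leq x}W(n)F(n)\ll_{k,\eps}x(\log L)^{-2}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{pad} to $\cP'$ to obtain $D=L^{o(1)}$ and $\cD$. Call $(d,n)$ \emph{admissible} if $d\in\cD$, $1\leq n\leq x$, $W(n)\neq0$, and $d$ is coprime to every $n+h_i$. For a given $d$, the last condition fails for $O(xJ/(\log L)^3)$ values of $n$. So it suffices to bound $S/|\cD|$, where $S$ is the sum of $W(n)F(n)$ over the admissible pairs.

Let $f_i^\sharp(m)$ be the value of $f_i$ at the largest divisor of $m$ coprime to $\Pi$. Then $g^\sharp\in\cG(z)$, and admissible pairs satisfy
\[
W(n)F(n)=c(n)\prod_{i=1}^kf_i^\sharp(d(n+h_i)),
\]
where $|c(n)|\leq1$ and $c(n)$ depends only on $n$ modulo $\Pi^2$.

\emph{The pieces.} Let $\cB$ be the set of sums $b_1h_1+\cdots+b_kh_k$ with integers $0\leq b_i\leq2D$. Define $\cB'$ in the same way with $4D$ in place of $2D$. It is a union of $2^k$ translates of $\cB$, so $|\cB'|\leq2^k|\cB|=L^{o(1)}$.

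For $w\in\Z$, we define a weighted hypergraph $\cH_w$. Each admissible pair with $dn-w\in\cB$ gives an edge of weight $c(n)$, whose $i$-th vertex is $(i,d(n+h_i)-w)\in\{i\}\times\cB'$. The vertex set $\cV(w)$ consists of the vertices of these edges. Any two vertices of an edge determine $d$ and $n$.

If $(i,b)\in\cV(w)$, then $1\leq w+b\leq4Dx$, and $w+b$ has between $J+R$ and $J+(1+3\tau)R\leq2J$ prime factors in $\cP'$. An edge through $(i,b)$ is determined by the divisor $d$ of $w+b$. Hence all degrees are at most $C=(2J)^{(1+3\tau)R}$. Also $w+b$ is a multiple of an element of $\cN_{J+R}(\cP')$, so Lemma \ref{pad} gives
\begin{equation}\label{vertices}
\sum_w|\cV(w)|\leq k|\cB'|\sum_{m\in\cN_{J+R}(\cP')}\frac{4Dx}m\ll x|\cB||\cD|\Big(\frac{\cL}J\Big)^R\log L.
\end{equation}
Let $\Phi_w$ be the function of Lemma \ref{hyper} for $\cH_w$, and put $\sigma_w(k,b)=g^\sharp(w+b)$. Every admissible pair occurs for exactly $|\cB|$ values of $w$, all with $|w|\leq2kDx$. Thus
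\begin{equation}\label{pieces}
|\cB||S|\leq\sum_w\Phi_w(\sigma_w).
\end{equation}

\emph{Comparison with random signs.} Let $\tilde\sigma_w$ be obtained by multiplying the values of $\sigma_w$ by independent uniform signs. We claim that
\begin{equation}\label{compare}
\sum_w\big(\Phi_w(\sigma_w)-\E\,\Phi_w(\tilde\sigma_w)\big)\ll x/L.
\end{equation}
A pair $(d,b)\in\cD\times\cB$ gives an edge with $dn=w+b$ exactly when $d\leq w+b\leq dx$ and $w$ lies in certain classes modulo $\Pi^3$. The weight depends only on the class. So the range of $w$ splits into at most $\Pi^3(2|\cD||\cB|+1)\leq\exp(L^{o(1)})$ progressions of difference $\Pi^3$, on each of which $\cH_w$ is constant. Each has at most $T=5kDx$ terms. Fix one of them.

On $\{-1,0,1\}$, the indicator functions of $0$ and $\pm1$ are $1-X^2$ and $(X^2\pm X)/2$. Hence, on arguments with values in $\{-1,0,1\}$, the function $\Phi_w$ is a sum of at most $6^{|\cB'|}$ monomials, with exponents at most $2$ and coefficients bounded by $|\cD||\cB|$. Averaging over the signs removes the monomials in which some exponent is $1$, and leaves the others unchanged.

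Consider a monomial in which $\sigma_w(k,b)$ has exponent $1$. Along our progression it is a product of $N\leq2|\cB'|$ values of $g^\sharp$ at positive linear forms. By \eqref{qstar}, the squarefree number $q^*$ divides $\Pi\prod_{b'\in\cB'\setminus\{b\}}(b-b')$. Here $|b-b'|\leq4kDH$. If $q$ is prime, every factor is smaller than $q$ in modulus, so $q^*=1$. Otherwise $q^*\leq\Pi(4kDH)^L\leq q^{\eps/20}$, by \eqref{L} and the definition of $H$. Lemma \ref{indep} bounds the sum of the monomial by $Te^{-\eps L/300}$. The left-hand side of \eqref{compare} is therefore $\ll x\exp(L^{o(1)}-\eps L/300)$, which proves the claim.

Finally, Lemma \ref{hyper} gives $\E\,\Phi_w(\tilde\sigma_w)\ll|\cV(w)|C^{1-3\tau}$. Combining this with \eqref{vertices}, \eqref{pieces} and \eqref{compare}, and using $R\geq R_0$, we obtain
\[
\frac{|S|}{|\cD|}\ll x\big(2\cL J^{-9\tau^2}\big)^R\log L+\frac xL\ll\frac x{(\log L)^2}.\qedhere
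\]
\end{proof}

\subsection{The completion of the proof}
All but $O(x/(\log L)^3)$ integers $n\leq x$ are regular. Since $\Pi^2\leq x$, a set of period $\Pi^2$ and density $\delta$ has $O(\delta x)$ elements up to $x$. For a uniformly random residue $n$ modulo $\Pi^2$, each $\omega_\cP(n+h_i)$ is a sum of independent Bernoulli variables, with mean $\cL$.

For part (3), take $\cP'=\cP$ and $R=\lfloor(1-\tau)\cL\rfloor$, so that $(1+3\tau)R\geq(1+\tau)\cL$. Let $W$ be the indicator function of the regular $n$ satisfying \eqref{balanced}. By Chernoff's inequality, $W(n)=1$ for all but $O(xe^{-\tau^2\cL/3})$ integers $n\leq x$. Proposition \ref{window} now proves part (3), with $c=\tau^2/6$.

For part (2), take $R=R_0$. Call $n$ \emph{typical} if it is regular and $R\leq\omega_\cP(n+h_i)\leq3\cL$ for all $i$. For every $a>0$, the mean of $a^{\omega_\cP(n)}$ is at most $e^{(a-1)\cL}$. Using $a=\gamma$ and $a=3$, we see that only $O(xe^{-(1-\gamma)\cL})=O(x(\log L)^{-1+\eps})$ integers $n\leq x$ are not typical.

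Form $\cP'$ by keeping each prime of $\cP$ independently with probability $1/\cL$. Then $\cL(\cP')$ has mean $1$ and variance at most $(\log L)^{-3}$. So $\cL(\cP')<1/2$ with probability $O((\log L)^{-3})$. Let $U_n$ be the event that $\omega_{\cP'}(n+h_i)=R$ for all $i$, and let $\varpi(n)$ be its probability. As the shifts are fixed, no prime of $\cP$ divides two of the $n+h_i$. Hence every typical $n$ has
\[
\varpi(n)\geq\varpi_0:=\cL^{-kR}(1-1/\cL)^{3k\cL}\gg\cL^{-kR}.
\]
Define $W(n)=\one_{U_n}\varpi_0/\varpi(n)$ for typical $n$, and $W(n)=0$ otherwise. We apply Proposition \ref{window} when $\cL(\cP')\geq1/2$, and the trivial bound otherwise. This gives
\[
\sum_{\substack{n\leq x\\n\text{ typical}}}F(n)=\frac1{\varpi_0}\,\E\sum_{n\leq x}W(n)F(n)\ll\frac{x\cL^{kR}}{(\log L)^2}\ll\frac x{\log L}.
\]
Part (2) follows, and the proof of Theorem \ref{main} is complete.\qed

\begin{thebibliography}{99}

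\bibitem{banks} W. D. Banks, \emph{On the OpenAI proof that Landau--Siegel zeros do not exist}, arXiv:2610.15483.

\bibitem{chinis} J. Chinis, \emph{Siegel zeros and Sarnak's conjecture}, arXiv:2105.14653.

\bibitem{chowla} S. Chowla, \emph{The Riemann Hypothesis and Hilbert's Tenth Problem}, Gordon and Breach, 1965.

\bibitem{fh} K. Ford and H. Halberstam, \emph{The Brun--Hooley sieve}, J. Number Theory 81 (2000).

\bibitem{gk} L. Germ\'an and I. K\'atai, \emph{On multiplicative functions on consecutive integers}, Lith. Math. J. 50 (2010).

\bibitem{gjk} K. Gong, C. Jia and M. A. Korolev, \emph{Shifted character sums with multiplicative coefficients, II}, arXiv:1611.06577.

\bibitem{guo} V. Z. Guo, \emph{An explicit elementary proof of no Landau--Siegel zeros}, arXiv:2610.30476.

\bibitem{hr} H. A. Helfgott and M. Radziwi\l\l, \emph{Expansion, divisibility and parity}, arXiv:2103.06853.

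\bibitem{hkm} J.-T. Hsieh, P. K. Kothari and S. Mohanty, \emph{A simple and sharper proof of the hypergraph Moore bound}, Proc. ACM--SIAM Symposium on Discrete Algorithms, 2023.

\bibitem{hughes} S. D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815.

\bibitem{js} M. Jaskari and S. Sachpazis, \emph{The Chowla conjecture and Landau--Siegel zeroes}, arXiv preprint, September 2024.

\bibitem{kerr} B. Kerr, \emph{A simpler proof that there are no Landau--Siegel zeros}, arXiv:2610.21099.

\bibitem{kmt} O. Klurman, A. P. Mangerel and J. Ter\"av\"ainen, \emph{On Elliott's conjecture and applications}, arXiv:2304.05344.

\bibitem{lichtman} J. D. Lichtman, \emph{Improved bounds for the binary Chowla conjecture}, arXiv:2611.28392.

\bibitem{mm} K. Matom\"aki and J. Merikoski, \emph{Siegel zeros, twin primes, Goldbach's conjecture, and primes in short intervals}, Int. Math. Res. Not. (2023).

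\bibitem{mrt} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory 9 (2015).

\bibitem{oai2} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, 2026, github.com/openai/math.

\bibitem{oaipd} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, 2026.

\bibitem{oais} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, 2026, github.com/openai/math.

\bibitem{pilatte} C. Pilatte, \emph{Improved bounds for the two-point logarithmic Chowla conjecture}, arXiv:2310.19357.

\bibitem{schmidt} W. M. Schmidt, \emph{Equations over Finite Fields: An Elementary Approach}, Lecture Notes in Math. 536, Springer, 1976.

\bibitem{tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016).

\bibitem{ttodd} T. Tao and J. Ter\"av\"ainen, \emph{Odd order cases of the logarithmically averaged Chowla conjecture}, J. Th\'eor. Nombres Bordeaux 30 (2018).

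\bibitem{tt} T. Tao and J. Ter\"av\"ainen, \emph{The Hardy--Littlewood--Chowla conjecture in the presence of a Siegel zero}, J. London Math. Soc. 106 (2022).

\end{thebibliography}

\end{document}
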